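\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tv}[1]{\lVert#1\rVert_{\mathrm{TV}}}

\title{A Short Proof of Exponential Risk Decay\\ for Minimax Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Luo (2025) proved that the risk of a cyclic MinimaxSplit tree satisfies an oracle inequality over additive functions of bounded variation, with a remainder that decays exponentially in the depth. We give a one-page proof of this theorem, under the same hypotheses and with smaller constants. The proof follows one quantity, the sum over the cells of risk times variation. This sum is halved in each cycle through the coordinates, and Markov's inequality then gives the theorem.

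A few more lines recover their bounds for atomic covariates, randomized coordinates and classification. An example shows that the exponent is optimal in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A regression tree is usually grown by the CART rule \citep{breiman1984}, which cuts each cell so that the two child risks have the smallest sum. For additive signals of bounded variation, \citet{klusowski2024} showed that the excess training error at depth $k$ is $O(1/k)$. Exponential rates are available under a sufficient impurity decrease condition \citep{chi2022,mazumder2023}. \citet{zhang2025} removed the need for such a condition by changing the rule. Their \emph{cyclic MinimaxSplit} algorithm takes the $d$ coordinates in turn and minimizes the larger of the two child risks. Their main result (Theorem~3 therein) is an oracle inequality with a remainder of order $2^{-2\lfloor k/d\rfloor/3}$.

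The only proof we know is the original one. It bounds the largest risk of a cell and, separately, the total oscillation of the comparison function over the cells. To join these bounds it decomposes the risk of each cell in one of two ways, depending on whether the cell mean lies in the local range of the comparison function. One of the cases needs an auxiliary variance inequality, whose proof has cases of its own. The pieces are summed by H\"older's inequality and linearized by Young's inequality.

In this paper, we replace that mechanism by a threshold. A cell on which the comparison function varies little is already well fitted by a constant. The remaining cells carry little risk in total, by Markov's inequality, because the sum of \emph{risk times variation} decays geometrically. The full proof is in Appendix~\ref{app:main} and relies on no outside result.

Two ideas come from \citet{zhang2025}: a minimax cut leaves at most half of the risk in each child, and variation should be counted one coordinate at a time. The second is a relative of the classical count of the cells of a $k$-d tree that meet a hyperplane \citep{bentley1975,lee1977}. Approximating a function of bounded variation by its local midrange goes back at least to \citet{kahane1961}; see \citet[Section~2]{cohen2011}. Sorting cells into good and bad ones by a threshold is standard in adaptive approximation \citep{birman1967,devore1998}. Our contribution is to show that these elementary devices suffice for the theorem, with no loss in the constants.

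\section{Cyclic minimax trees for regression}\label{sec:reg}

This section is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:alg} recalls the algorithm and fixes notation.
\item Section~\ref{sec:risk} states the main theorem and compares the two proofs.
\item Section~\ref{sec:emp} treats atomic laws, including empirical measures.
\item Section~\ref{sec:sharp} shows that the exponent is optimal.
\end{itemize}
The proofs are collected in Appendix~\ref{app:proofs}.

\subsection{Algorithm and notation}\label{sec:alg}

Let $(\bX,Y)$ take values in $\R^d\times\R$, with $\E[Y^2]<\infty$. A \emph{cell} is a product of $d$ intervals, called its sides. We write $\bone_A$ for the indicator of $\{\bX\in A\}$. The \emph{risk} of a cell is
\[
r(A):=\min_{c\in\R}\E[(Y-c)^2\bone_A]=\p(\bX\in A)\var(Y\mid\bX\in A),
\]
which is zero if $\p(\bX\in A)=0$. A cell is \emph{unsplittable} if it has probability zero, or if $Y$ or $\bX$ is almost surely constant on $\{\bX\in A\}$.

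The cyclic MinimaxSplit algorithm starts from $\pi_0=\{\R^d\}$. To form $\pi_{k+1}$, it sets $j=1+(k\bmod d)$ and replaces each splittable $A\in\pi_k$ by the children
\[
A'=A\cap\{x_j<s\},\qquad A''=A\cap\{x_j\ge s\},
\]
where $s$ is any point of the $j$-th side of $A$ that minimizes $\max\{r(A'),r(A'')\}$. Unsplittable cells are left as they are. It is convenient to say that such a cell has the children $A'=A$ and $A''=\emptyset$. The predictor $M_k$ equals $\E[Y\mid\bX\in A]$ on $\{\bX\in A\}$ for $A\in\pi_k$, so that
\[
\E[(Y-M_k)^2]=\sum_{A\in\pi_k}r(A).
\]

Let $\G$ be the class of functions $g(\bx)=g_1(x_1)+\dots+g_d(x_d)$ whose components have bounded variation. For $g\in\G$, let $v_i(A)$ be the total variation of $g_i$ over the $i$-th side of $A$, with $v_i(\emptyset)=0$. Put
\[
v(A):=v_1(A)+\dots+v_d(A),\qquad \tv{g}:=v(\R^d).
\]
The components of $g$ are unique up to additive constants, so these quantities depend only on $g$.

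\subsection{Risk bound}\label{sec:risk}

We call $\bX$ \emph{marginally atomless} if none of its coordinates has an atom. For $\delta,\theta>0$ and $g\in\G$, write
\begin{equation}\label{eq:B}
B_\delta(g,\theta):=(1+\delta)\Big(1+\frac23\,\theta^{2/3}\Big)\E[(Y-g(\bX))^2]+\frac{35}{48}(1+\delta^{-1})\,\theta^{2/3}\tv{g}^2 .
\end{equation}

\begin{thm}\label{thm:main}
Let $\bX$ be marginally atomless. For all $\delta>0$ and $k\ge0$, the cyclic MinimaxSplit predictor satisfies
\[
\E[(Y-M_k)^2]\le\inf_{g\in\G}B_\delta\big(g,2^{-\lfloor k/d\rfloor}\big).
\]
\end{thm}

Theorem~3 of \citet{zhang2025} is the same statement with the two numbers $\frac23$ and $\frac{35}{48}$ that multiply $\theta^{2/3}$ in \eqref{eq:B} replaced, respectively, by
\begin{equation}\label{eq:old}
\frac23(1+\delta^{-1})\qquad\text{and}\qquad\frac13+\Big(\frac{1+\delta^{-1}}4\Big)^{2/3}.
\end{equation}
Both are larger for every $\delta>0$. For the second, note that $\frac{35}{48}=\frac13+\frac{19}{48}$ and $\frac{19}{48}<4^{-2/3}$, since $16\cdot19^3=109744<110592=48^3$. Theorem~\ref{thm:main} therefore contains their theorem in full.

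Here is the idea of the proof. A cut gives each child at most half of the risk. It can duplicate the variation in the other coordinates, but the variation in the coordinate being cut is only shared between the children. Hence
\begin{equation}\label{eq:key}
\sum_{A\in\pi_k}r(A)\,v(A)\le\theta\,\var(Y)\tv{g},\qquad\theta=2^{-\lfloor k/d\rfloor}.
\end{equation}
The cells with $v(A)>t$ thus have total risk $O(\theta/t)$. On the other cells, replacing $g$ by a constant costs $O(t^2)$. Taking $t$ of order $\theta^{1/3}$ gives the rate $\theta^{2/3}$.

The table shows what becomes of each part of the original argument.\footnote{The proof of Lemma~B.2 of \citet{zhang2025} takes the oscillations of $g_j$ on two adjacent intervals to sum to at most its oscillation on their union. This can fail when $g_j$ is not monotone. It does hold for the variation, which is why we work with $v$.}
\begin{center}\small
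\begin{tabular}{ll}
\toprule
\citet{zhang2025} & This paper\\
\midrule
Monotonicity and continuity of child risks (Lemma 2.1) & A median of the squared residual\\
Maximal risk and total oscillation (Lemma B.2) & One recursion, giving \eqref{eq:key}\\
Variance inequality (Lemma B.1) & Not needed\\
Two-case decomposition of the risk of each cell & Not needed\\
H\"older's inequality, then Young's inequality & Markov's inequality\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Risk bound for empirical measures}\label{sec:emp}

If $\bX$ has atoms, the risk is halved only up to the contribution of one atom. The rest of the argument is unaffected.

\begin{thm}\label{thm:atomic}
Let $\bX$ have finite support, with $\p(X_j=u)\le1/N$ for all $j$ and $u$, and let $Y$ take values in an interval of length $\Delta$. For all $\delta>0$ and $k\ge0$, with $\theta=2^{-\lfloor k/d\rfloor}$,
\[
\E[(Y-M_k)^2]\le\inf_{g\in\G}B_\delta(g,\theta)+\theta^{2/3}\,\frac{2^{k+2}\Delta^2}{3N}.
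\]
\end{thm}

This contains Theorem~7 of \citet{zhang2025}. There the constants are at least those in \eqref{eq:old}, and the last term has an extra factor $1+\delta^{-1}$.

\begin{rem}\label{rem:noise}
Theorem~8 of \citet{zhang2025} passes from the training error to the error in estimating $g_*(\bx)=\E[Y\mid\bX=\bx]$ from $N$ samples with sub-Gaussian noise. We do not reprove it, because as stated it needs an additional term. For $d=\delta=1$ and $g_*\in\G$, it asserts that the fitted tree $\hat g_k$ satisfies
\begin{equation}\label{eq:claim}
\limsup_{N\to\infty}\E\big[\lVert\hat g_k-g_*\rVert_{L^2(\p_{\bX})}^2\big]\le4\Big(\frac23+2^{-2/3}\Big)2^{-2k/3}\tv{g_*}^2
\end{equation}
at every noise level. However, strong noise in one region can attract all of the first $k$ cuts. Appendix~\ref{app:noise} gives such a counterexample to \eqref{eq:claim}. Theorems~\ref{thm:main} and~\ref{thm:atomic} are not affected, since their bounds include the noise through $\E[(Y-g(\bX))^2]$.
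\end{rem}

\subsection{Why the exponent cannot be improved}\label{sec:sharp}

The next example shows that the threshold argument loses only a constant factor in the worst case.

\begin{example}\label{ex:sharp}
Fix $m\ge1$. Place intervals $I_1,\dots,I_{2m},J$ side by side, in this order, with $|I_i|=2^{-i/3}$ and $|J|=1$. Their total length is less than $5$. Let $f=2^{-i/3}$ on the left half of $I_i$ and $f=-2^{-i/3}$ on its right half. On $J$, let $f$ be a square wave of mean zero with values $\pm2^{-m}$ and $2^m$ periods. Let $f=0$ elsewhere. Then $\tv f\le4\sum_i2^{-i/3}+4<20$. Take independent uniform coordinates, with $X_1$ uniform on the union of the intervals, and let $Y=f(X_1)$.

Cuts in other coordinates do not change the conditional law of $X_1$. Suppose a cut in $x_1$ produces two pieces with mean zero and equal risk. Any other cut adds to one piece a set on which $f\ne0$, which strictly increases its risk, so the algorithm must choose the balanced cut. Now $\int_{I_i}f^2=2^{-i}$, and the integral of $f^2$ to the right of $I_i$ is also $2^{-i}$. Along the cells that meet $J$, the first $2m$ cuts in $x_1$ therefore remove $I_1,\dots,I_{2m}$, and the next $m$ divide $J$ into its periods. At depth $k=3md$ we still have $M_k=0$ on $\{X_1\in J\}$, whence
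\[
\E[(Y-M_k)^2]\ge\frac15\,2^{-2m}\ge\frac1{2000}\,2^{-2\lfloor k/d\rfloor/3}\tv f^2 .
\]
\end{example}

\section{Randomized trees}\label{sec:random}

Suppose that each splittable cell $A$ is cut at a minimax threshold along a random coordinate $J(A)$, where the randomization is independent of $(\bX,Y)$. Following \citet{zhang2025}, we say that the tree has \emph{visibility} $\rho\in(0,1]$ on $S\subseteq\{1,\dots,d\}$ if $\p(J(A)=j\mid\pi_k)\ge\rho$ for all $k$, all splittable $A\in\pi_k$ and all $j\in S$. Let $\G_S$ consist of the functions in $\G$ that depend only on the coordinates in $S$.

\begin{thm}\label{thm:random}
Let $\bX$ be marginally atomless, and let the tree have visibility $\rho$ on $S$. For all $\delta>0$ and $k\ge0$, with the expectation also taken over the tree,
\[
\E[(Y-M_k)^2]\le\inf_{g\in\G_S}B_\delta\big(g,e^{-\rho k/2}\big).
\]
\end{thm}

This contains Theorem~11 of \citet{zhang2025}, which has the constants \eqref{eq:old}.

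\section{Cyclic minimax trees for classification}\label{sec:class}

Let $Y\in\{\pm1\}$ and $\ell(y,c):=\log(1+e^{-yc})$. The risk of a cell is now
\[
r(A):=\min_{c\in[-\infty,\infty]}\E[\ell(Y,c)\bone_A],
\]
which is $\p(\bX\in A)$ times the entropy of $Y$ given $\bX\in A$. We run the algorithm of Section~\ref{sec:alg} with this risk. On each cell, $M_k$ is the minimizing $c$, that is, the log-odds. The recursion behind \eqref{eq:key} does not depend on the loss, and it gives Theorem~12 of \citet{zhang2025}.

\begin{thm}\label{thm:class}
Let $\bX$ be marginally atomless. For all $k\ge0$,
\[
\E[\ell(Y,M_k)]\le\inf_{g\in\G}\bigg(\E[\ell(Y,g(\bX))]+\Big(\frac{\log2}{4}\,2^{-\lfloor k/d\rfloor}\tv g\Big)^{1/2}\bigg).
\]
\end{thm}

\section{Conclusion}

The exponential risk bound for cyclic MinimaxSplit trees follows from the contraction \eqref{eq:key} and one threshold. The minimax rule enters only through the halving of the risk, so Theorem~\ref{thm:main} holds for any cyclic rule with that property. Example~\ref{ex:sharp} shows that a faster uniform rate for MinimaxSplit would require further assumptions.

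\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of the main theorem}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $g\in\G$, and write $V=\tv g$, $\cE=\E[(Y-g(\bX))^2]$ and $\theta=2^{-\lfloor k/d\rfloor}$. If $V=0$, then $g$ is constant and $\E[(Y-M_k)^2]\le\var(Y)\le\cE$. So assume $V>0$.

\medskip\noindent\textbf{Step I: each child has at most half of the risk.}
Let $A$ be a splittable cell that is cut in coordinate $j$, and let $\mu=\E[Y\mid\bX\in A]$. Since $X_j$ has no atoms, the function
\[
F(s):=\E\big[(Y-\mu)^2\bone_A\bone_{\{X_j<s\}}\big]
\]
rises continuously from $0$ to $r(A)>0$ along the $j$-th side of $A$. Choose $s$ with $F(s)=r(A)/2$. If we cut at $s$ and predict $\mu$ on both pieces, each piece has loss $r(A)/2$, and so has risk at most $r(A)/2$. The minimax cut does at least as well, so
\begin{equation}\label{eq:half}
r(A'),\,r(A'')\le\tfrac12\,r(A).
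\end{equation}
An unsplittable cell has zero risk because $\bX$ has no atoms, so it satisfies \eqref{eq:half} too.

\medskip\noindent\textbf{Step II: risk times variation contracts.}
At a level that uses coordinate $j$, we have $v_i(A'),v_i(A'')\le v_i(A)$ for every $i$. We also have $v_j(A')+v_j(A'')\le v_j(A)$, because the $j$-th sides of the children are disjoint subintervals of the $j$-th side of $A$. By \eqref{eq:half},
\begin{equation}\label{eq:step}
r(A')v_i(A')+r(A'')v_i(A'')\le
\begin{cases}
\frac12\,r(A)v_i(A)&\text{if }i=j,\\[2pt]
r(A)v_i(A)&\text{if }i\ne j.
\end{cases}
\end{equation}
Thus the sum of $r(A)v_i(A)$ over a level starts at $\var(Y)v_i(\R^d)$, never increases, and is at least halved whenever coordinate $i$ is used. This happens at least $\lfloor k/d\rfloor$ times before depth $k$. Summing over $i$ gives \eqref{eq:key}:
\[
\sum_{A\in\pi_k}r(A)v(A)\le\theta\,\var(Y)V.
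\]

\medskip\noindent\textbf{Step III: thresholding the variation.}
On a nonempty cell $A$, the function $g$ stays within $v(A)/2$ of the constant $c=(\sup_Ag+\inf_Ag)/2$. Predicting $c$ and using $(a+b)^2\le(1+\delta)a^2+(1+\delta^{-1})b^2$, we get
\begin{equation}\label{eq:local}
r(A)\le(1+\delta)\,\E[(Y-g(\bX))^2\bone_A]+\tfrac14(1+\delta^{-1})\,v(A)^2\,\p(\bX\in A).
\end{equation}
Let $t>0$. Use \eqref{eq:local} on the cells with $v(A)\le t$, and use $r(A)\le r(A)v(A)/t$ on the others. This gives
\begin{equation}\label{eq:markov}
\sum_{A\in\pi_k}r(A)\le(1+\delta)\cE+\tfrac14(1+\delta^{-1})t^2+\frac1t\sum_{A\in\pi_k}r(A)v(A).
\end{equation}
Insert \eqref{eq:key} and take $t=\frac32\theta^{1/3}V$:
\begin{equation}\label{eq:last}
\E[(Y-M_k)^2]\le(1+\delta)\cE+\tfrac9{16}(1+\delta^{-1})\theta^{2/3}V^2+\tfrac23\theta^{2/3}\var(Y).
\end{equation}
Finally, \eqref{eq:local} with $A=\R^d$ reads $\var(Y)\le(1+\delta)\cE+\frac14(1+\delta^{-1})V^2$. Since $\frac9{16}+\frac16=\frac{35}{48}$, the right-hand side of \eqref{eq:last} is at most $B_\delta(g,\theta)$.
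\end{proof}

\subsection{Proofs of the extensions}

We keep the notation above. Inequalities \eqref{eq:local} and \eqref{eq:markov} hold for every partition into cells and every law of $\bX$.

\begin{proof}[Proof of Theorem~\ref{thm:atomic}]
Put $\eta=\Delta^2/N$. In Step~I, $F$ is now a left-continuous step function with jumps of size at most $\eta$. At the jump point $s$ where it first reaches or passes $r(A)/2$, we have $r(A)/2-\eta\le F(s)\le r(A)/2$. Hence each child has risk at most $r(A)/2+\eta$. The same is true for an unsplittable cell, whose risk is at most $\eta$. By induction, $r(A)\le2^{-k}\var(Y)+2\eta$ for all $A\in\pi_k$.

Step~II applies to any nonnegative weights on the nodes that satisfy \eqref{eq:half}. With weight $2^{-l}$ at depth $l$, it gives $\sum_{A\in\pi_k}v(A)\le2^k\theta V$. Therefore
\[
\sum_{A\in\pi_k}r(A)v(A)\le\theta\big(\var(Y)+2^{k+1}\eta\big)V.
\]
Using this in \eqref{eq:markov} adds $\frac23\theta^{2/3}2^{k+1}\eta$ to the right-hand side of \eqref{eq:last}, as claimed.
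\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $g\in\G_S$, so that $v_i=0$ for $i\notin S$. Step~I holds for any choice of coordinate. For $i\in S$ and splittable $A$, the first case of \eqref{eq:step} occurs with probability at least $\rho$ given the current partition. Unsplittable cells contribute nothing. Hence
\[
\E\sum_{A\in\pi_k}r(A)v(A)\le(1-\rho/2)^k\var(Y)V\le e^{-\rho k/2}\var(Y)V.
\]
Take expectations in \eqref{eq:markov} and finish Step~III with $\theta=e^{-\rho k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Steps~I and~II hold with $\ell(Y,\mu)$ in place of $(Y-\mu)^2$, where $\mu$ is the log-odds on $A$. Since $r(\R^d)\le\log2$, they give $\sum_{A\in\pi_k}r(A)v(A)\le\theta V\log2$. We finish as \citet{zhang2025} do, with a direct proof of their local bound.

Let $\psi(u)=1/(1+e^{-u})$, so that $\ell(y,u)=-\log\psi(yu)$ and $0<\psi'\le1/4$. For a nonempty cell $A$, put $a=\inf_Ag$, $b=\sup_Ag$ and
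\[
Z:=\psi(b)+\psi(-a)=1+\psi(b)-\psi(a)\le1+v(A)/4.
\]
Choose $c$ with $\psi(c)=\psi(b)/Z$, so that $\psi(-c)=\psi(-a)/Z$. For $\bx\in A$ and $y=\pm1$ we then have $\psi(yc)\ge\psi(yg(\bx))/Z$, and hence $\ell(y,c)\le\ell(y,g(\bx))+v(A)/4$. As the loss is nonnegative,
\[
r(A)-\E[\ell(Y,g(\bX))\bone_A]\le\min\Big\{r(A),\,\tfrac14\p(\bX\in A)v(A)\Big\}\le\Big(\tfrac14\p(\bX\in A)\,r(A)v(A)\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the sum of the right-hand side over $\pi_k$ is at most $(\frac14\theta V\log2)^{1/2}$.
\end{proof}

\section{The example for Remark~\ref{rem:noise}}\label{app:noise}

Let $X$ be uniform on $[0,1]$, and let $g_*=\bone_{[1/2,3/4)}-\bone_{[3/4,1]}$, so that $\tv{g_*}=4$. Let
\[
Y=g_*(X)+\sigma\xi\bone_{\{X<1/2\}},\qquad\sigma=2^{k+1},
\]
where $\xi$ is an independent uniform sign. The noise is bounded, hence sub-Gaussian. Since $Y$ is bounded, the Glivenko--Cantelli theorem shows that, almost surely for all large $N$, the empirical risk of every interval differs from its true risk by less than $1/4$.

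Consider a cell whose intersection with $[0,1]$ is $[\frac12-h,1]$, where $\sigma^2h\ge4$. For the cut at $\frac12-\frac h2$, the larger true child risk is $\frac12\sigma^2h+\frac12$. For any cut to the right of $\frac12-\frac h4$, the left child has true risk at least $\frac34\sigma^2h\ge\frac12\sigma^2h+1$. The empirical minimax cut therefore lies at or to the left of $\frac12-\frac h4$, and $h$ shrinks by a factor of at most $4$. We start from $h=\frac12$, so the condition $\sigma^2h\ge4$ holds at each of the first $k$ levels.

It follows that $\hat g_k$ is constant on $[\frac12,1]$, and so $\lVert\hat g_k-g_*\rVert^2\ge\frac12$. By Fatou's lemma, the left-hand side of \eqref{eq:claim} is at least $\frac12$. For $k=12$, its right-hand side is less than $\frac13$.

\end{document}
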